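# Certifying Finite-Memory Binary Sources at the Birthday Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entropy source is validated from one recorded trace, under the assumption that its memory is at most $d$ bits. We determine the exponent of the trace length that this requires. We construct a lower confidence bound on the information content of the trace that is valid for *every* order-$d$ source, with no assumption on bias, stationarity or mixing. If the device forgets its past exponentially fast and has entropy rate $H$, the bound converges to $H$ once the trace has $2^{(H/2+o(1))d}$ bits. Below that length no valid bound certifies any positive rate, even when the device is a Markov chain of fixed order. The proof yields an identity test for sparse, rapidly mixing reference chains that works against arbitrary alternatives and needs about the square root of the number of states. The square root is not automatic: for first-order chains on $S$ symbols, $o(S^{3/5})$ samples certify nothing.

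## 1 Introduction

A hardware random generator is validated by recording its output and arguing that the record was unpredictable (Turan et al., 2018). A common argument fits a Markov chain of order $d$ and computes an entropy from the fit. Skórski (2026) measured what the fit costs. For bias at most $\epsilon<0.3$, learning every transition takes of order $(\frac12-\epsilon)^{-d}\log d$ bits, and the min-entropy rate alone needs at least of order $2^d$.

These costs come from individual windows that the source seldom visits. Randomness extraction depends on something else, namely the probability of the trace that was actually produced. How long must a trace be before it *proves* that this probability is small?

We show that there is an all-or-nothing threshold. For a Markov device of entropy rate $H$, and a validator who assumes only that the memory is at most $d$, it lies at

$$
n^\star=\Bigl(\underbrace{2^{Hd}}_{\text{number of typical windows}}\Bigr)^{1/2+o(1)} .
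$$

Above this length the full rate $H$ can be certified, and below it no positive rate can. Equivalently, $n$ bits support an assumed memory of $2\log_2 n/H$, twice what the plug-in method allows. At the threshold almost every window in the trace occurs only once, so the certificate speaks for transitions that were never repeated.

### 1.1 Contributions

The plan is to fit a short-memory reference chain and to verify it against all order-$d$ sources by examining repeated windows. Section 4 gives the statements and the ideas, and Appendix A gives the proofs.

1. **The certification threshold** (Theorems 5 and 6). One certifier $\hat H$, which is not told $H$ or the device, is valid for all order-$d$ sources. For every $\sigma>0$,
$$
n\ge 2^{(H/2+\sigma)d}\ \Longrightarrow\ \hat H\to H .
$$
For Markov devices and $n\le 2^{(H/2-\sigma)d}$, every valid certifier tends to $0$. Assuming bounded bias does not move the threshold.

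2. **Identity testing below the number of states** (Theorem 4). A sparse, rapidly mixing reference can be tested against arbitrary chains from one trajectory of about square-root length. In particular,
$$
n=\operatorname{poly}(d/\eta)\,2^{d/2}
$$
bits distinguish fair coins from every order-$d$ source whose average bias exceeds $\eta$.

3. **Collision counting without mixing** (Lemmas 1 and 2, Proposition 3). Pair statistics of the blocks of any trajectory behave as they would under independent restarts. Collisions that occur only in rare large bursts can be assigned to a separate set of states. A Poincaré inequality for the *reference* then shows that this set is seldom visited.

4. **The birthday heuristic can fail** (Theorem 7). Chains on $S$ symbols with vanishing entropy can imitate independent uniform symbols for $o(S^{3/5})$ steps.

5. **Application: extraction** (Corollary 8). The certifier gives an extractor that may abort, is secure for every order-$d$ source, and extracts nearly $H$ bits per bit above the threshold.

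Our polynomial factors are large, so the results identify the exponent and do not give usable numbers for small $d$. They are consistent with the lower bounds of Skórski (2026), which concern worst-case rows of the transition table.

## 2 Related work

**Estimation.** Finite-sample bounds for learning a kernel are at least linear in the number of states (Wolfer and Kontorovich, 2021; Skórski, 2026). This includes the mixing-free bounds of Bensimon et al. (2026). Two-sided estimation of entropy rates on large alphabets is also expensive (Han et al., 2018; Obremski and Skórski, 2020). For ergodic processes, the classical limit on the block length at which frequencies can be estimated is $\log_2n/H$ (Ornstein and Weiss, 1990).

**Testing.** With independent samples, uniformity on $S$ points is tested from order $\sqrt S$ samples by counting collisions (Goldreich and Ron, 2000; Paninski, 2008). The single-trajectory identity tests of Daskalakis et al. (2018), Cherapanamjeri and Bartlett (2019), Wolfer and Kontorovich (2020) and Fried and Wolfer (2022) use other distances and allow dense references. Their trajectory lengths are at least linear in the number of states.

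Closest to our question, Ryabko and Monarev (2005) propose $n\asymp d\,2^{d/2}$ as an informal rule for choosing the block length of a randomness test, and support it experimentally. We know of no earlier guarantee at this scale against all order-$d$ sources.

**Where the usual arguments stop.** The empirical conditional entropy of order $d$ is always a valid certificate, because it corresponds to the maximum likelihood. It vanishes for $n\le2^{(H-\sigma)d}$, when most windows in the trace are unique.

The usual analysis of collisions meets two obstacles. First, a source can drift through disjoint groups of windows, so that different parts of its trace have different laws. For independent samples with unrelated laws, this already rules out sublinear testing (Garg et al., 2025). Second, a source can contain long deterministic corridors. Its expected number of collisions is then carried by the rare event that a corridor is traversed twice. Theorem 7 shows that this obstacle is real.

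**Our approach.** Lemma 1 removes the first obstacle and Lemma 2 the second. Lemma 2 borrows the idea of counting only the first or last intersections of two Markov paths (Fitzsimmons and Salisbury, 1989; Lyons et al., 2003), and combines it with the Efron–Stein inequality. Theorem 6 uses random perturbations in the manner of Paninski (2008).

## 3 Preliminaries

### 3.1 Notation

We write $\log$ for the natural logarithm and $h_2$ for the binary entropy in bits. The relation $x=(1\pm\gamma)y$ means $|x-y|\le\gamma y$, and $\lesssim$ hides an absolute constant. For a law $q$ we put $q(f)=\sum_wq(w)f(w)$ and $\|f\|^2=q(f^2)$. The norm $|\cdot|$ of a vector is Euclidean, and $\mathbf E[X;B]=\mathbf E[X\mathbf 1_B]$.

### 3.2 The certification problem

An *order-$d$ source* starts from a window $W_0\in\{0,1\}^d$ and draws $X_j$ from $p(\cdot\mid W_{j-1})$, where $W_j$ consists of the last $d$ bits. The table $p$ is arbitrary and may contain zeros. The class $\mathcal C_{\epsilon,d}$ is defined by $|p(1\mid w)-\frac12|\le\epsilon$ for all $w$, so $\mathcal C_{1/2,d}$ contains every order-$d$ source.

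The *information rate* of the trace $(W_0,X_1,\dots,X_n)$ is
$$
\imath=-\frac1n\sum_{j=1}^n\log_2p(X_j\mid W_{j-1}).
$$
A *certifier* is a possibly randomized function $\hat H\ge0$ of the trace. It is *$\beta$-sound* on a class if
$$
\mathbf P\{\hat H>\imath\}\le\beta
$$
for every source in the class and every initial window. Thus, outside an event of probability $\beta$, the trace had probability at most $2^{-n\hat H}$. This is the smooth min-entropy guarantee that extraction needs.

We measure the quality of a sound certifier on well-behaved devices. Call a stationary binary process *forgetful* if its next-bit law $p_0(x\mid z)$, given the infinite past $z$, has two properties:

- it is bounded away from zero;
- for some $\rho<1$, it changes by $O(\rho^k)$ between pasts that share their last $k$ bits.

Examples are Markov chains of any fixed order with positive transitions, and hidden Markov sources with positive transition and emission probabilities. A forgetful process has entropy rate $H>0$.

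Write $\pi(u)$ for the probability of a word $u$. We use the following classical consequence of the Ruelle–Perron–Frobenius theorem (Bowen, 1975, Chapter 1). There are $C_1$ and $\rho_1<1$ such that, for every past $z$ preceding $X_1$, every word $u$ and every $j\ge0$,
$$
\left|\log\frac{\mathbf P\{X_{j+1}\cdots X_{j+|u|}=u\mid z\}}{\pi(u)}\right|\le C_1\rho_1^{\,j}. \tag{1}
$$

### 3.3 Reference chains, blocks and collisions

Let $Q$ be an irreducible chain on a set $V$ of $S$ states, with stationary law $q$. Put $q(u,v)=q(u)Q(u,v)$ and $Q^*(v,u)=q(u,v)/q(v)$. An *edge* is a pair with $Q(u,v)>0$. For $b\in(0,1]$ and an integer $t\ge1$, we call $Q$ *$(b,t)$-regular* if
$$
q(u,v)\ge b\max\{q(u),q(v)\}\ \text{ on edges},\qquad Q^t(u,v)=(1\pm\tfrac12)\,q(v)\ \text{ for all }u,v. \tag{2}
$$
The window chain of fair bits is $(\frac12,d)$-regular. The unknown chain $P$ on $V$ is arbitrary, and we put
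$$
\Delta(w)=d_{\rm TV}\bigl(P(w,\cdot),Q(w,\cdot)\bigr).
$$

Fix $L>1$ and put $\lambda=1-1/L$. A *block* is a path $Y=(Y_0,\dots,Y_{\tau-1})$ whose length is independent of the chain and geometric: $\mathbf P\{\tau>s\}=\lambda^s$. For a block of $P$ with initial law $\nu$, let $g(w)$ be the expected number of visits to $w$. Then $f=g/(Lq)$ satisfies $q(f)=1$.

To *cut* a trajectory, repeat the following $m$ times: skip $\ell\ge1$ states, then take a block with a fresh geometric length. For a function $F$ of two blocks, $\overline F$ denotes the average of $F(Y^i,Y^j)$ over the pairs $i<j$ of resulting blocks.

Fix a set $T\subseteq V$. At a position $s$ with $Y_s=w$, the *residual* $\xi_s(Y)$ is the vector with coordinates
$$
\frac{\mathbf 1\{Y_{s+1}=v\in T\}-Q(w,v)}{\sqrt{Q(w,v)}},\qquad
\frac{\mathbf 1\{Y_{s-1}=u\in T\}-Q^*(w,u)}{\sqrt{Q^*(w,u)}},
$$
one for each edge $(w,v)$ and one for each edge $(u,w)$. An indicator is zero if its position lies outside the block. By (2), $|\xi_s|^2\le2/b$.

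A *collision* of two blocks $Y,Y'$ is a pair $(s,s')$ with $Y_s=Y'_{s'}=w\in T$. Its *weight* is $1/(L^2q(w))$. Define
$$
Z=\sum_{\text{collisions}}\text{weight},\qquad
D=\sum_{\text{collisions}}\text{weight}\cdot\langle\xi_s(Y),\xi_{s'}(Y')\rangle .
$$
The sums restricted to $w\in B$ are $Z_B$ and $D_B$. They satisfy $|D_B|\le2Z_B/b$.

For fair bits and $T=V$, away from the ends of the blocks, the inner product is a sum of two signs. One records whether the bits after the repeated window agree. The other does the same for the bits before it.

## 4 Results

### 4.1 From one trajectory to independent restarts

**Lemma 1 (Decoupling).** *Cut a trajectory of any chain on $S$ states into $m\ge2$ blocks, and let $\nu$ be the empirical law of their first states. Let $F$ be symmetric with $|F|\le1$. With probability at least $1-\beta$,*
$$
\bigl|\overline F-\mathbf E_\nu F(Y,Y')\bigr|\le25\sqrt{\log(4Sm/\beta)/m},
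$$
*where $Y,Y'$ are fresh independent blocks with initial law $\nu$.*

*Intuition.* Earlier blocks influence a later block only through its first state. There are $S$ possible first states, and a union bound over them costs $\log S$.

### 4.2 Observed and expected collisions

**Lemma 2 (Rare bursts have their own states).** *Let $Y,Y'$ be independent blocks of any chain, with a common initial law. For every $K>0$ there is a set $A\subseteq T$ such that*
$$
\mathbf E[Z_A;\,Z>K]+\mathbf E[Z_{T\setminus A};\,Z\le K]\le8K\,\mathbf P\{Z>K\}.
$$

*Intuition.* The event $Z>K$ may be rare and still carry almost all of $\mathbf EZ$. The lemma says that the collisions outside this event are, up to a small error, *all* the expected collisions on one fixed set $A$. Given a collision at $w$, the two pasts and the two futures are independent, and resampling one of them seldom creates a burst. So $w$ nearly determines whether there is a burst.

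**Proposition 3 (Collisions determine transitions).** *Let $Q$ be $(b,t)$-regular, and let $Y,Y'$ be independent blocks of $P$ with a common initial law. Suppose that for some $K,\theta>0$,*
$$
K\,\mathbf P\{Z>K\}\le\theta,\qquad \mathbf E[Z;Z\le K]\ge1-\theta,\qquad \mathbf E[D;Z\le K]\le\theta/b .
$$
*Then $\max\{q(\Delta),q(f\Delta)\}\le48\,t\sqrt{\theta/b}$.*

*Intuition.* Consider $\phi=f\mathbf 1_A$. The statistic $Z$ shows that $\|\phi\|$ is nearly $1$ or more. The statistic $D$ shows that $\phi$ barely changes along edges, so $\phi$ is nearly constant because $Q$ mixes. Since $q(\phi)\le1$, the constant is $1$. Hence $A$ contains almost all of the time that $P$ spends anywhere.

### 4.3 Testing against a reference

Given $\eta,\beta\in(0,1)$ and a small absolute constant $c$, set
$$
\delta=\frac{c\,b\eta^2}{t^2},\quad K=\delta^{-2},\quad \gamma=\delta^9,\quad
\ell=t\Bigl\lceil\log_2\frac4\gamma\Bigr\rceil,\quad
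m=\Bigl\lceil\delta^{-9}\log\frac{2S}\beta\Bigr\rceil,\quad L=\Bigl(1-\frac\eta4\Bigr)\frac nm .
$$

**Algorithm 1 (Collision test).** The input is $W_0,\dots,W_{n-1}$.

1. Cut the input into $m$ blocks.
2. Reject if the input runs out, or if the blocks of length at most $KL$ contain fewer than $(1-\eta/2)n$ states in total.
3. Accept if $\overline Z\ge1-\delta$, $\ \overline D\le\delta$ and $\overline{Z^2}\le1/\delta$. Otherwise reject.

**Theorem 4 (Identity testing at square-root length).** *There is an absolute constant $C$ with the following property. Let $Q$ be $(b,t)$-regular and put $\kappa=(2t/(b\eta))^C$. Suppose that*
$$
q(T)\ge1-1/\kappa,\qquad n\ge\kappa\sqrt{|T|}\,\log(2S/\beta).
$$

*(i) For every chain $P$ on $V$ and every initial state,*
$$
\mathbf P\Bigl\{\text{the test accepts and }\max\Bigl\{q(\Delta),\ \frac1n\sum_{j<n}\Delta(W_j)\Bigr\}>\eta\Bigr\}\le\beta .
$$

*(ii) Every process, Markov or not, that satisfies*
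$$
\mathbf P\{W_{j+1}=v\mid W_0,\dots,W_j\}=(1\pm1/\kappa)\,Q(W_j,v)\qquad\text{for all }j,v
$$
*is accepted with probability at least $1-\eta$.*

For fair bits take $T=\{0,1\}^d$. Then $q(\Delta)=2^{-d}\sum_w|p(1\mid w)-\frac12|$, which gives the second contribution.

### 4.4 Certification bounds

**Algorithm 2 (Certifier, for $d\ge2$).**

1. From the first $n_0=\lfloor n/d\rfloor$ bits, fit a table $\hat p$ of order $k=\lceil\sqrt d\rceil$ by add-one frequencies. Let $Q$ be its chain on $\{0,1\}^d$.
2. Put $b=1/d$, $t=2d$ and $\eta=1/d^2$. Let $T$ be a smallest set with $q(T)\ge1-1/\kappa$.
3. Output $0$ if $Q$ is not $(b,t)$-regular, if $n-n_0$ is below the length required in Theorem 4, or if Algorithm 1 rejects $W_{n_0},\dots,W_{n-1}$.
4. Otherwise output the positive part of $-\frac1n\sum_{j>n_0}\log_2\hat p(X_j\mid W_{j-1})-\frac2d$.

**Theorem 5 (Upper bound).** *Algorithm 2 is $\beta$-sound on the class of all order-$d$ sources. Fix a forgetful process of entropy rate $H$ and a number $\sigma>0$. Let $d\to\infty$ with*
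$$
n\ge2^{(H/2+\sigma)d},\qquad \log(1/\beta)\le2^{o(d)} .
$$
*Then $\hat H\to H$ in probability on this process.*

*Intuition.* The fitted reference puts almost all its mass on about $2^{Hd}$ windows. Theorem 4 verifies it at the square root of that number. Soundness holds however poor the fit is.

**Theorem 6 (Lower bound).** *Fix $\epsilon\in(0,\frac12]$ and $\sigma>0$. Fix a stationary binary Markov chain of finite order, with positive transitions, bias at most $\epsilon$ and entropy rate $H$. Let $n,d\to\infty$ with $n\le2^{(H/2-\sigma)d}$. Every certifier that is $\beta$-sound on $\mathcal C_{\epsilon,d}$ satisfies, on this chain,*
$$
\hat H\le h_2(\tfrac12-\epsilon)+o(1)\qquad\text{with probability at least }1-\beta-o(1).
$$

For $\epsilon=\frac12$ the bound is $o(1)$. For smaller $\epsilon$ it is the rate that the bias assumption supplies without any data.

*Intuition.* Before typical windows begin to repeat, a fresh coin at a window cannot be told from a coin tossed once and stored in the table.

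### 4.5 The birthday heuristic can fail

The definitions of Section 3.2 also make sense for first-order chains on $S$ symbols. One might expect independent uniform symbols to reveal some entropy after about $\sqrt S$ steps. They do not.

**Theorem 7 (Forged collisions).** *Let $n=o(S^{3/5})$. There is a random Markov chain on $S$ symbols, with a random initial state, such that:*

- *its trace is within total variation $o(1)$ of independent uniform symbols;*
- *its information rate tends to $0$ in probability.*

*Hence every certifier that is $\beta$-sound on all first-order chains outputs $o(1)$ on uniform symbols, with probability at least $1-\beta-o(1)$.*

*Intuition.* The chain runs through long deterministic corridors that join a few hubs. No corridor is used twice, and the hubs repeat at exactly the birthday rate. With a sparse reference this forgery is exposed, because the neighbours of a colliding state must collide too. Proposition 3 propagates that constraint through the graph.

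### 4.6 Application: extraction with abort

**Corollary 8.** *Fix $h>0$ with $s=\lfloor hn-2\log_2(1/\beta)\rfloor\ge1$. Run Algorithm 2 and abort if $\hat H<h$. Otherwise hash the $n$ bits to $s$ bits with a 2-universal hash function, chosen by an independent public seed.*

*For every order-$d$ source, the joint law of seed, abort flag and output changes by at most $2\beta$ in total variation if every non-aborted output is replaced by independent uniform bits. In the setting of Theorem 5 with $h<H$, the probability of aborting tends to $0$.*

## Conclusions

Certifying the entropy of a trace against memory $d$ takes $2^{(H/2+o(1))d}$ bits, and needs no assumption on the bias or the mixing of the source under test. Two questions remain. One is the true polynomial factor, which decides whether such certificates are practical. The other is the exact exponent for first-order chains on a large alphabet, where we prove only the lower bound $3/5$.

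## Appendix A Proofs

### A.1 Decoupling

*Proof of Lemma 1.* Let $u_i$ be the first state of $Y^i$. Let $\mathcal F_i$ be generated by the earlier block lengths and the trajectory up to and including $u_i$. Given $\mathcal F_i$, the block $Y^i$ is a block started at $u_i$.

For independent blocks $Y$ from $u$ and $Y'$ from $v$, define
$$
F_1(y,v)=\mathbf EF(y,Y'),\qquad F_2(u,v)=\mathbf EF(Y,Y').
$$
Put $a=\sqrt{2m\log(4Sm/\beta)}$. By Azuma's inequality, a sum of at most $m$ martingale differences bounded by $B$ exceeds $Ba$ in absolute value with probability at most $\beta/(2Sm)$.

The terms $\sum_{i<j}[F(Y^i,Y^j)-F_1(Y^i,u_j)]$, indexed by $j$, are martingale differences bounded by $2m$. For fixed $v$, the terms $F_1(Y^i,v)-F_2(u_i,v)$, indexed by $i$, are martingale differences bounded by $2$. So, with probability at least $1-\beta$,
$$
\Bigl|\sum_{j}\sum_{i<j}\bigl[F(Y^i,Y^j)-F_1(Y^i,u_j)\bigr]\Bigr|\le2ma,\qquad
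\max_{v,j}\Bigl|\sum_{i<j}\bigl[F_1(Y^i,v)-F_2(u_i,v)\bigr]\Bigr|\le2a .
$$
Take $v=u_j$, sum over $j$, and divide by $\binom m2\ge m^2/4$. Then $\overline F$ is within $16a/m$ of the average of $F_2(u_i,u_j)$ over $i<j$.

Since $F_2$ is symmetric, that average is within $2/m$ of $m^{-2}\sum_{i,j}F_2(u_i,u_j)=\mathbf E_\nu F(Y,Y')$. Finally, $16\sqrt2+2<25$. ∎

### A.2 Observed and expected collisions

*Proof of Lemma 2.* A block equals $(y_0,\dots,y_k)$ with probability
$$
\nu(y_0)\,(1-\lambda)\prod_{j<k}\lambda P(y_j,y_{j+1}).
$$
Mark a position $s$ with $y_s=w$. This expression splits into a factor for the past $(y_0,\dots,y_s)$ and a factor for the future $(y_s,\dots,y_k)$. The first factor has total mass $g(w)$, and the second is a probability law.

Hence the measure on pairs of blocks with one marked collision at $w$, multiplied by the collision weight, equals $\mu(w)\mathbf P_w$. Here
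$$
\mu(w)=\frac{g(w)^2}{L^2q(w)},
$$
and $\mathbf P_w$ is a probability law under which the two pasts and the two futures are independent. States with $g(w)=0$ can be ignored.

Let $J=\mathbf 1\{Z\le K\}$ and $a(w)=\mathbf P_w\{J=1\}$. Let $J^{(r)}$ be the value of $J$ after the $r$-th of the four pieces is resampled. The Efron–Stein inequality gives
$$
a(w)(1-a(w))\le\frac12\sum_{r=1}^4\mathbf E_w\bigl(J-J^{(r)}\bigr)^2=\sum_{r=1}^4\mathbf P_w\{J=0,\ J^{(r)}=1\}.
$$

Suppose that piece $r$ is the future of $Y$. Let $z_s$ be the total weight of the collisions at position $s$ of $Y$, before resampling. Resampling does not affect collisions at positions of $Y$ up to the marked one. So $J^{(r)}=1$ forces $z_0+\dots+z_s\le K$ at the marked position $s$. Therefore
$$
\sum_{w\in T}\mu(w)\,\mathbf P_w\{J=0,J^{(r)}=1\}
\le\mathbf E\Bigl[\sum_sz_s\mathbf 1\{z_0+\dots+z_s\le K\};\ Z>K\Bigr]\le K\,\mathbf P\{Z>K\}.
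$$
For the past of $Y$, use the sums of $z$ from $s$ to the end of the block. The two pieces of $Y'$ are symmetric.

Now take $A=\{w\in T:a(w)\ge\frac12\}$. The left side of the lemma equals $\sum_w\mu(w)\min\{a(w),1-a(w)\}$. Since $\min\{a,1-a\}\le2a(1-a)$, it is at most $8K\,\mathbf P\{Z>K\}$. ∎

### A.3 From collisions to transitions

*Proof of Proposition 3.* Take $A$ from Lemma 2, so that
$$
\mathbf E[Z_A;Z>K]+\mathbf E[Z_{T\setminus A};Z\le K]\le8\theta. \tag{3}
$$
Put $\phi=f\mathbf 1_A$. Let $g(u,v)=\lambda g(u)P(u,v)$ be the expected number of steps from $u$ to $v$ in a block. On edges define
$$
\psi(u,v)=\frac{g(u,v)}{Lq(u,v)}\,\mathbf 1\{u,v\in T\}.
$$

*Step 1 (the two means).* By independence and (3),
$$
\|\phi\|^2=\mathbf EZ_A\ge1-9\theta. \tag{4}
$$
For $w\in T$, the vector $\mathbf E\sum_s\mathbf 1\{Y_s=w\}\xi_s(Y)$ has coordinates
$$
Lq(w)\sqrt{Q(w,v)}\,\bigl(\psi(w,v)-f(w)\bigr),\qquad Lq(w)\sqrt{Q^*(w,u)}\,\bigl(\psi(u,w)-f(w)\bigr).
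$$
Also $D_A=D\mathbf 1\{Z\le K\}-D_{T\setminus A}\mathbf 1\{Z\le K\}+D_A\mathbf 1\{Z>K\}$. Using independence, (3) and $|D_B|\le2Z_B/b$, we obtain
$$
\sum_{(u,v)}q(u,v)\Bigl[\mathbf 1_A(u)\bigl(\psi(u,v)-f(u)\bigr)^2+\mathbf 1_A(v)\bigl(\psi(u,v)-f(v)\bigr)^2\Bigr]=\mathbf ED_A\le\frac{17\theta}b . \tag{5}
$$

*Step 2 (the boundary of $A$).* Let $\partial$ be the set of edges with one endpoint in $A$ and the other in $T\setminus A$. For $e\in\partial$, give weight $1/(L^2q(e))$ to each pair consisting of a traversal of $e$ by $Y$ and a traversal of $e$ by $Y'$. The expected total weight of these pairs is $q(e)\psi(e)^2$.

Each such pair produces one collision in $A$ and one in $T\setminus A$. By (2), both collisions have at least $b$ times the weight of the pair. Charge the pair to its collision in $A$ if $Z>K$, and to the other collision if $Z\le K$. A collision is charged at most twice, once for the step before it and once for the step after it. So (3) gives
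$$
\sum_{e\in\partial}q(e)\psi(e)^2\le\frac{16\theta}b . \tag{6}
$$

*Step 3 ($\phi$ is nearly constant).* Bound $(\phi(u)-\phi(v))^2$ on each edge.

- If both endpoints lie in $A$, it is at most $2(\psi-f(u))^2+2(\psi-f(v))^2$.
- If exactly one endpoint $w$ lies in $A$, it is at most $2(\psi-f(w))^2+2\psi^2$. Here $\psi=0$ unless the edge is in $\partial$.
- If neither endpoint lies in $A$, it is zero.

By (5) and (6),
$$
\mathcal E:=\sum_{(u,v)}q(u,v)\bigl(\phi(u)-\phi(v)\bigr)^2\le66\,\theta/b .
$$

Put $\phi_0=\phi-q(\phi)$. By (2), $Q^t$ is the average of the kernel whose rows all equal $q$ and another Markov kernel that preserves $q$. Hence $\|Q^t\phi_0\|\le\frac12\|\phi_0\|$. For a stationary $Q$-chain $(U_j)$, the inequalities of Jensen and Minkowski give
$$
\tfrac12\|\phi_0\|\le\|\phi_0-Q^t\phi_0\|\le\bigl(\mathbf E(\phi(U_0)-\phi(U_t))^2\bigr)^{1/2}\le t\sqrt{\mathcal E}.
$$
Since $0\le q(\phi)\le q(f)=1$, we have $(1-q(\phi))^2\le1-q(\phi)^2$. With (4), this yields
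$$
\|\phi-1\|^2\le\|\phi_0\|^2+1-q(\phi)^2=2\|\phi_0\|^2+1-\|\phi\|^2\le\frac{528\,t^2\theta}b+9\theta .
$$
So $\|\phi-1\|\le\varepsilon_0:=24\,t\sqrt{\theta/b}$. In particular, $q(f-\phi)=1-q(\phi)\le\varepsilon_0$.

*Step 4 (the rows).* On edges, $f(w)P(w,v)\ge Q(w,v)\psi(w,v)$. Therefore
$$
f(w)\Delta(w)=\sum_vf(w)\bigl(Q(w,v)-P(w,v)\bigr)_+\le\sum_vQ(w,v)\,|f(w)-\psi(w,v)| .
$$
By (5) and Cauchy–Schwarz, $q(\phi\Delta)\le\sqrt{17\theta/b}\le\varepsilon_0$. Because $0\le\Delta\le1$, Step 3 shows that replacing $\phi$ by $1$ or by $f$ adds at most $\varepsilon_0$. ∎

### A.4 The collision test

*Proof of Theorem 4.* Note that $\delta\le c\min\{b,\eta^2,1/t\}$. For large $C$, the hypotheses give
$$
q(V\setminus T)\le\gamma,\qquad L\ge\ell\max\{\sqrt{|T|},\,1/\gamma\},\qquad \kappa\ge16\ell/\gamma .
$$
Continue the input beyond time $n-1$, by $P$ in part (i) and by $Q$ in part (ii), so that all $m$ blocks are defined.

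**Part (i).** The three symmetric functions
$$
K\mathbf 1\{Z>K\},\qquad Z\mathbf 1\{Z\le K\},\qquad D\mathbf 1\{Z\le K\}
$$
are bounded by $2\delta^{-3}$. Apply Lemma 1 to each of them, with $\beta/4$ in place of $\beta$. By the choice of $m$, and for small $c$, each average is within $\delta$ of its expectation under $\nu$, except with total probability $3\beta/4$.

If the test accepts, then $\overline{Z\mathbf 1\{Z>K\}}\le\overline{Z^2}/K\le\delta$. The three averages are then at most $\delta$, at least $1-2\delta$, and at most $\delta+2\delta/b$, respectively. So the hypotheses of Proposition 3 hold for the initial law $\nu$ with $\theta=4\delta$. That proposition holds for every initial law, so it does not matter that $\nu$ is random. We conclude that
$$
\max\{q(\Delta),q(f\Delta)\}\le96\sqrt c\,\eta\le\eta/4 .
$$

It remains to bound the average along the trace. Put $\zeta_i=L^{-1}\sum_s\Delta(Y^i_s)$. With $\mathcal F_i$ as in A.1, the average of $\mathbf E[\zeta_i\mid\mathcal F_i]$ over $i$ is $q(f\Delta)$. By Azuma's inequality,
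$$
\frac1m\sum_i\min\{\zeta_i,K\}\le q(f\Delta)+\delta,
$$
except with probability $e^{-m\delta^6/2}\le\beta/4$.

A block of length at most $KL$ has $\zeta_i\le K$. On acceptance, at most $\eta n/2$ states lie outside such blocks. Hence
$$
\sum_{j<n}\Delta(W_j)\le\eta n/2+mL(\eta/4+\delta)\le\eta n .
$$

**Part (ii).** We show that each cause of rejection has probability $\lesssim\delta$. For small $c$ the total is then at most $\eta$.

*Step 1 (block lengths).* The total block length has mean $(1-\eta/4)n$ and variance at most $n^2/m$. The skipped states number $m\ell\le\gamma n$. Since $\mathbf E\tau^2\le2L^2$, blocks longer than $KL$ contain at most $2n/K$ states in expectation. By the inequalities of Chebyshev and Markov, each of these three errors is at most $\eta n/16$, except with probability $\lesssim\delta$. The input then passes line 2 of Algorithm 1.

*Step 2 (one block).* By (2), $|(Q^t-\Pi)(u,v)|\le\frac12q(v)$, where $\Pi$ has all rows equal to $q$. Taking powers gives $Q^\ell(u,v)=(1\pm\gamma/4)q(v)$.

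Over at most $2\ell$ steps, the conditional path probabilities of the input are within a factor $1\pm\gamma/4$ of those of $Q$. So we have the following property. Given the history up to time $j$, any run of at most $\ell+1$ consecutive states that starts at time $j+\ell$ or later has its stationary $Q$-law, up to a pointwise factor $1\pm\gamma$.

Let $\mathcal G_i$ be the history, including block lengths, up to the end of block $i-1$. For $i=1$ it is generated by $W_0$. Define
$$
N_i(w)=\sum_s\mathbf 1\{Y^i_s=w\},\qquad \Xi_i(w)=\sum_s\mathbf 1\{Y_s^i=w\}\,\xi_s(Y^i),
$$
$$
G(w,w')=\sum_{a=0}^{\ell}\bigl[q(w)Q^a(w,w')+q(w')Q^a(w',w)\bigr].
$$
The property above gives
$$
\mathbf E[N_i(w)\mid\mathcal G_i]=(1\pm\gamma)Lq(w), \tag{7}
$$
$$
\mathbf E[N_i(w)N_i(w')\mid\mathcal G_i]\le8L^2q(w)q(w')+2L\,G(w,w'). \tag{8}
$$
In (8), the first term covers pairs of positions more than $\ell$ apart, and the second covers the other pairs.

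Likewise, the conditional mean number of traversals of an edge $e$ is $(1\pm\gamma)\lambda Lq(e)$. Since $1-\lambda\le\gamma$, it follows that
$$
\bigl|\mathbf E[\Xi_i(w)\mid\mathcal G_i]\bigr|\le Lq(w)\,r(w),\qquad r(w)^2=18\gamma^2+4Q(w,V\setminus T)+4Q^*(w,V\setminus T). \tag{9}
$$
Here $q(r^2)\le26\gamma$.

*Step 3 (the second moment).* Write $Z_{ij}=Z(Y^i,Y^j)$ and $D_{ij}=D(Y^i,Y^j)$. Applying (8) to block $j$ and then to block $i<j$ gives
$$
\mathbf EZ_{ij}^2\le128+\frac8{L^2}\sum_{w,w'\in T}\frac{G(w,w')^2}{q(w)q(w')} .
$$
We have $G(w,w')\le2(\ell+1)q(w)$ and $\sum_wG(w,w')=2(\ell+1)q(w')$. So the sum is at most $4(\ell+1)^2|T|\le16L^2$. Thus $\mathbf EZ_{ij}^2\le256$, and $\mathbf P\{\overline{Z^2}>1/\delta\}\le256\,\delta$.

*Step 4 (the two averages).* Expand the squares of $\overline Z$ and $\overline D$. A fraction $O(1/m)$ of the terms involve two pairs with a common index. Step 3 and Cauchy–Schwarz bound these terms, using $|D|\le2Z/b$.

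For four distinct indices, successive conditioning in (7) gives
$$
\mathbf EZ_{ij}=(1\pm\gamma)^2q(T),\qquad \mathbf EZ_{ij}Z_{kl}=(1\pm\gamma)^4q(T)^2 .
$$
Hence $\mathbf E(\overline Z-1)^2\lesssim\gamma+1/m\lesssim\delta^3$.

Let $l$ be the largest of the four indices. By (9) and $|\Xi_k(w)|\le\sqrt{2/b}\,N_k(w)$,
$$
\bigl|\mathbf E[D_{kl}\mid\mathcal G_l]\bigr|\le\sqrt{2/b}\ L^{-1}\sum_wN_k(w)\,r(w).
$$
Bound $|D_{ij}|$ by $2Z_{ij}/b$, and apply (7) to the three remaining blocks. This gives $|\mathbf ED_{ij}D_{kl}|\lesssim b^{-3/2}q(r)\lesssim b^{-3/2}\sqrt\gamma$. Hence
$$
\mathbf E\,\overline D^{\,2}\lesssim b^{-3/2}\sqrt\gamma+b^{-2}/m\lesssim\delta^3 .
$$
By Chebyshev's inequality, the conditions on $\overline Z$ and $\overline D$ fail with probability $\lesssim\delta$. ∎

### A.5 The certifier

*Proof of Theorem 5.*

*Step 1 (soundness).* Condition on the first $n_0$ bits. This fixes $Q$ and $T$, and the rest of the trace is a Markov chain started at $W_{n_0}$. The output $0$ never exceeds $\imath$.

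By Theorem 4(i), outside an event of probability $\beta$, a positive output implies $\sum_{j=n_0}^{n-1}\Delta(W_j)\le\eta n$. Regularity gives $\hat p\ge b$, so
$$
p(x\mid w)\le\hat p(x\mid w)+\Delta(w)\le\hat p(x\mid w)\,e^{\Delta(w)/b}.
$$
The first $n_0$ terms of $\imath$ are nonnegative. Therefore
$$
\imath\ge-\frac1n\sum_{j>n_0}\log_2\hat p(X_j\mid W_{j-1})-\frac{\eta}{b\log2}.
$$
Since $\eta/(b\log 2)\le2/d$, we get $\imath\ge\hat H$.

*Step 2 (the fit).* Now let the input be forgetful. Note that $\kappa$ is polynomial in $d$.

Every word $u$ of length $k$ or $k+1$ has $\pi(u)\ge2^{-O(k)}$. By (1), its count in the first $n_0$ bits has variance $O(kn_0\pi(u))$. There are $2^{O(\sqrt d)}$ such words, while $n_0$ is exponential in $d$. By Chebyshev's inequality and a union bound, with probability tending to $1$, all these counts are accurate to a relative error smaller than any inverse power of $d$.

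The ratio $\pi(ux)/\pi(u)$, for $|u|=k$, is an average of $p_0(x\mid z)$ over the pasts $z$ ending in $u$. Over these pasts $p_0$ varies by $O(\rho^{\sqrt d})$. So, with probability tending to $1$,
$$
p_0(x\mid z)=\Bigl(1\pm\frac1{d^2\kappa}\Bigr)\hat p(x\mid z)\qquad\text{for all }x,z. \tag{10}
$$
Assume (10) from now on.

*Step 3 (regularity).* Multiply (10) over $2d$ steps and apply (1) with $j=d$. This gives $Q^{2d}(u,w)=(1+o(1))\pi(w)$, uniformly in $u$ and $w$. Hence $q(w)=(1+o(1))\pi(w)$, and the second condition in (2) holds.

An edge $(u,v)$ is a word $xv$ of length $d+1$ that begins with $u$, and $q(u,v)=(1+o(1))\pi(xv)$. By positivity of $p_0$, the probability $\pi(xv)$ is at least a constant times $\pi(u)$. By (1) with $j=0$, it is at least a constant times $\pi(v)$. So the first condition in (2) holds with $b=1/d$ for large $d$.

*Step 4 (the size of $T$).* For $0<\alpha<1$ put $M_a=\sum_{|u|=a}\pi(u)^{1-\alpha}$. This is nondecreasing in $a$, and (1) gives $M_{a+a'}\le e^{C_1}M_aM_{a'}$.

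Choose $B$ with $\log_2(2e^{C_1})\le B\sigma/2$. With $\alpha=B/a$, the Shannon–McMillan theorem and bounded convergence give $M_a\to2^{BH}$ as $a\to\infty$. Fix $a>B$ with $M_a\le2^{BH+1}$, and keep $\alpha=B/a$. Then
$$
M_d\le\bigl(e^{C_1}M_a\bigr)^{\lceil d/a\rceil}=O\bigl(2^{\alpha(H+\sigma/2)d}\bigr).
$$
The windows with $\pi(w)<2^{-(H+\sigma)d}$ therefore have total mass at most $M_d\,2^{-\alpha(H+\sigma)d}=O(2^{-\alpha\sigma d/2})$. Their $q$-mass is eventually below $1/\kappa$. So $|T|\le2^{(H+\sigma)d}$, and Theorem 4 requires a length of at most $2^{(H/2+\sigma/2+o(1))d}\le n-n_0$.

*Step 5 (the output).* Given the first $n_0$ bits, (10) supplies the hypothesis of Theorem 4(ii). The test accepts with probability at least $1-d^{-2}$. By (10) and the ergodic theorem, the output then converges in probability to $\mathbf E[-\log_2p_0(X_1\mid z)]=H$. ∎

### A.6 The lower bound

*Proof of Theorem 6.* Let $d$ exceed the order of the given chain, and let $p_0$ be its table. Call a window *light* if $\pi(w)\le2^{-(H-\sigma)d}$, and *heavy* otherwise.

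Define a random source in $\mathcal C_{\epsilon,d}$ as follows. At heavy windows keep $p_0$. At light windows, independently, choose $p(1\mid w)\in\{\frac12-\epsilon,\frac12+\epsilon\}$ with mean $p_0(1\mid w)$. Draw $W_0$ from $\pi$, independently of the table.

Suppose that no light window repeats among $W_0,\dots,W_{n-1}$. Then each random row occurs at most once in the likelihood. So the mixture and the given chain assign the same probability to this trace.

We bound the probability of a repeat under the given chain. Fix $j<j'$. The event $W_j=W_{j'}$ leaves a single candidate for $W_{j'}$, determined by the bits up to time $j'-d$. This is clear if $j'-j\ge d$. Otherwise the event forces the word spanned by the two windows to have period $j'-j$, and its first period ends at time $j'-d$.

By (1), a light candidate occurs with conditional probability at most $e^{C_1}2^{-(H-\sigma)d}$. The two laws of the trace are therefore within total variation
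$$
e^{C_1}n^2\,2^{-(H-\sigma)d}\le e^{C_1}2^{-\sigma d}=o(1).
$$

By the Shannon–McMillan theorem, the heavy windows have mass $o(1)$. So they occupy a fraction $o(1)$ of the trace, in probability, under both laws.

Under the random source, each term of $n\imath$ has bounded conditional variance. Its conditional mean is $h_2(\frac12-\epsilon)$ at a light window and at most $1$ at a heavy one. Hence $\imath\le h_2(\frac12-\epsilon)+o(1)$ with probability $1-o(1)$.

Soundness holds for every table and initial window in the mixture, so $\hat H\le\imath$ with probability at least $1-\beta$. The total variation bound transfers the resulting bound on $\hat H$ to the given chain. ∎

### A.7 Forged collisions

*Proof of Theorem 7.* Put
$$
k=\lceil S^{1/5}\rceil,\qquad M=\lfloor S/(4k)^2\rfloor,\qquad \alpha=\sqrt{M/S}.
$$
Then $\alpha\le1/(4k)$, and $\alpha$ is of order $S^{-1/5}$.

*Step 1 (construction).* Take $M$ hubs. A *corridor* consists of $R$ private states, where $\mathbf P\{R=j\}=\alpha(1-\alpha)^j$ for $j\ge0$, followed by a uniformly random hub. Give each hub $k$ independent corridors, and add one further corridor in which the chain starts. At a hub the chain picks one of its $k$ corridors uniformly. Inside a corridor it moves deterministically.

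The number of private states has mean at most $(Mk+1)/\alpha\le S/4+1/\alpha$ and variance $O(Sk)$. With probability $1-o(1)$ there are at most $S$ states in all. In that case label them by a uniformly random injection into the alphabet, and give the unused symbols arbitrary rows. Otherwise use any chain.

*Step 2 (no corridor is reused).* Until a corridor is reused, the trajectory can be coupled with an ideal process that generates a fresh corridor at every hub visit. In the ideal process the positions are independent. Each is a uniform hub with probability $\alpha$, and a new state otherwise.

The probability that some hub is visited twice with the same choice of corridor is
$$
O\Bigl(\frac{n^2\alpha^2}{Mk}\Bigr)=O\Bigl(\frac{n^2}{S^{6/5}}\Bigr)=o(1).
$$

*Step 3 (the pattern of repeats).* In the ideal process, two given positions agree with probability $\alpha^2/M=1/S$, exactly as for uniform symbols. Three given positions agree with probability $1/(\alpha S^2)$, compared with $1/S^2$ for uniform symbols. Since $n^3/(\alpha S^2)=o(1)$, with probability $1-o(1)$ neither process shows any state three times.

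We use the Chen–Stein bound (Arratia et al., 1989, Theorem 1). A sum of indicators, each independent of the family of indicators outside its neighbourhood, is within total variation $O(b_1+b_2)$ of the Poisson law with the same mean. Here $b_1$ sums the products of the means over neighbouring pairs, including equal ones, and $b_2$ sums the means of the products over distinct neighbouring pairs.

Apply this to the number of agreeing pairs of positions, where two pairs are neighbours if they share a position. For both processes $b_1+b_2=O(n^3/(\alpha S^2))=o(1)$, and the two means are equal. So the two counts are within total variation $o(1)$.

Given the count and the absence of triples, exchangeability makes the agreeing pairs a uniformly random matching of that size, in both processes. Given the pattern of repeats, the symbols of the constructed trace and of the uniform trace are both uniformly random distinct labels. The two traces are therefore within total variation $o(1)$.

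*Step 4 (information rate).* A step from a hub has probability at least $1/k$, and every other step has probability $1$. In the ideal process the expected fraction of hub visits is $\alpha$. Since $\alpha\log_2k\to0$, we get $\imath\to0$ in probability. The claim about certifiers follows as in A.6. ∎

### A.8 Extraction

*Proof of Corollary 8.* Consider the sub-probability law $\mu$ of the $n$ bits on the event $h\le\hat H\le\imath$. All its atoms are at most $2^{-hn}$. By soundness, it omits at most $\beta$ of the non-aborting mass.

The leftover hash lemma (Impagliazzo et al., 1989) bounds the distance between the hash of $\mu$ and the uniform measure of the same mass, averaged over the seed, by
$$
\tfrac12\Bigl(2^s\sum_x\mu(x)^2\Bigr)^{1/2}\le\tfrac12\,2^{(s-hn)/2}\le\beta/2 .
$$
The omitted mass adds at most $\beta$. The statement about aborting is Theorem 5. ∎
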